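\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newcommand{\one}{\mathbf 1}

\title{Dampening and Amplification in Cap-and-Trade Markets\\ with Price Impact at All Dates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Borri, Liu, Tsyvinski, and Wu (2026) show that endogenous market access yields a unique surrender-month premium, whose elasticity to price impact lies in $(1/2,1)$. They assume that early purchases do not move prices, that shortfalls are known at the outset, and that access costs are quadratic. We prove existence and uniqueness without these assumptions. With known shortfalls, convex costs, and price impact at all dates, the elasticity ranges over exactly $\bigl(\frac{\tau+h}{2\tau+h},1\bigr)$, where $\tau$ is the trading horizon and $h$ the surrender window. If shortfalls also arrive during the cycle, it can be any real number. In the original specification, we remove the proportional-cost restriction from the amplification result. Amplification always holds in levels. In elasticities, it is guaranteed if and only if access costs per allowance differ by a factor of at most $98.81\ldots$
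\end{abstract}

\section{Introduction}

A cap-and-trade system corrects an externality at least cost when firms can trade allowances freely (Montgomery, 1972). In the European Union Emissions Trading System, many regulated operators trade rarely, and their purchases cluster in the month in which allowances must be surrendered. Prices are high in that month. This paper asks how the premium responds to intermediary capacity when operators can avoid it by buying earlier, and when their earlier purchases also move prices.

Our starting point is Borri, Liu, Tsyvinski, and Wu (2026), henceforth BLTW. They describe a continuous-time market with stochastic compliance targets, costly Poisson access, and price impact at every date. They solve a special case in which each operator has one known shortfall, access costs are quadratic, and only deadline purchases have price impact. Their Proposition~1 gives a unique premium. Their Corollaries~1 and~3 establish \textbf{dampening}: the elasticity of the premium to price impact lies in $(1/2,1)$. Their Corollary~5 establishes \textbf{amplification}: higher access costs raise this elasticity, provided that costs are proportional to shortfalls. They note that amplification may fail under heterogeneity, but do not determine when.

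We first show that the general model has an equilibrium and a unique premium process. Targets may be stochastic, may load on public shocks, and may call for sales as well as purchases.

Second, we obtain the exact range of the elasticity when shortfalls are known and all trades have price impact. This is our main result. The difficulty is that operators now crowd one another out. Each responds to a whole price path, so equilibrium is no longer a fixed point in one number. We prove that aggregate dampening survives arbitrary heterogeneity and arbitrary convex costs, and that the lower bound rises from $1/2$ to $(\tau+h)/(2\tau+h)$.

Third, we ask whether the bounds hold with no restriction on shortfalls. They do not. The interval $(1/2,1)$ survives early price impact alone, and it survives gradually arriving shortfalls alone. When both are present, every real elasticity occurs. In particular, more intermediary capacity can raise the surrender-month premium.

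Fourth, we find the exact amount of heterogeneity that amplification tolerates in the specification of BLTW. Access costs per allowance may differ by a factor of about $98.81$, where BLTW require them to be equal.

Three lines of research are related. The first concerns the design of permit markets, including compliance timing (Holland and Moore, 2012) and transaction costs (Baudry, Faure, and Quemin, 2020). The environment we use is that of BLTW, which draws on Grossman and Miller (1988), Duffie (2010), and Abel, Eberly, and Panageas (2013).

The second concerns games with many small players. Our existence and uniqueness proof applies the potential method of Beckmann, McGuire, and Winsten (1956) and the monotonicity argument of Lasry and Lions (2007). Cardaliaguet and Lehalle (2018) study crowding among traders who choose trading speeds, and Cecchin, Fischer, and Jin (2026) study players who share an exogenous Poisson clock. Our main concern is the size of equilibrium responses. To sign them, we combine a matrix identity of Mutn\'y, Derezi\'nski, and Krause (2020) with the counting of sign changes familiar from total positivity (Karlin, 1968).

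The third concerns mixtures. Amplification amounts to an increasing failure rate for a mixture of individual demands. It is well known that mixing can destroy this property (Gurland and Sethuraman, 1995), and Bar-Lev and Letac (2012) give sufficient conditions for two-component mixtures in exponential families. We compute the sharp condition for the family generated by optimal access.

\section{Continuous-Time Model with Price Impact at All Dates}

This section sets out the model and states the main results. All proofs are in the Appendix.

\subsection{Environment}

There are $n$ types of operators, each a unit mass of price takers. Trading takes place on $[0,\tau]$ and is followed by a surrender window of length $h$. Let $X_{it}$ be the target holdings of a type-$i$ operator, net of its initial holdings, with $X_{it}=0$ for $t<0$. The process $X_i$ is jointly measurable, and $\sup_t E X_{it}^2<\infty$. Public shocks generate a $\sigma$-field $\mathcal G$, and other shocks average out within each type.

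\paragraph{Access.} At date $0$, an operator chooses an intensity $\lambda\ge0$ at cost $aC_i(\lambda)$, where $a>0$ is a common cost shifter. Each $C_i$ is continuously differentiable, with $C_i(0)=C_i'(0)=0$ and $C_i'(\infty)=\infty$, and has a continuous positive second derivative on $(0,\infty)$. Access dates form a Poisson process that is independent of all shocks. As in BLTW, the operator resets its holdings to target at each access date and buys any remaining shortfall in the surrender window.

Let $U$ be an independent standard exponential variable, with $U/0=\infty$. The order-flow rate and terminal demand of operators who choose $\lambda$ are
\begin{equation}\label{eq:flows}
m_i(t,\lambda)=\lambda E\bigl[X_{it}-X_{i,t-U/\lambda}\mid\mathcal G\bigr],\qquad
R_i(\lambda)=E\bigl[(X_{i\tau}-X_{i,\tau-U/\lambda})^+\mid\mathcal G\bigr].
\end{equation}

\paragraph{Prices.} Let $\nu_i$ be the distribution of intensities within type $i$, assumed to have a finite mean. Aggregate flow and terminal demand are $M(t)=\sum_i\int m_i(t,\cdot)\,d\nu_i$ and $D=\sum_i\int R_i\,d\nu_i$. The premium over the frictionless price is proportional to the flow rate, which is $M(t)$ before the window and $D/h$ inside it. Writing the common coefficient as $\varphi h$, with $\varphi>0$, gives
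\begin{equation}\label{eq:prices}
p(t)=\varphi h\,M(t),\qquad \pi=\varphi D .
\end{equation}
We allow $h=0$ in \eqref{eq:prices}, which removes early price impact.

\paragraph{Equilibrium.} An operator's expected premium payment is
\[
T_i(\lambda)=E\Bigl[\int_0^\tau p(t)m_i(t,\lambda)\,dt+\pi R_i(\lambda)\Bigr].
\]
The profile $(\nu_i)$ is an equilibrium if each $\nu_i$ is concentrated on the minimizers of $T_i+aC_i$. As in the fixed point of BLTW, only compliance trades enter.

We say that shortfalls are \emph{known} if $X_{it}=d_i$ on $[0,\tau]$ for constants $d_i>0$, and that costs are \emph{quadratic} if $C_i(\lambda)=\psi_i\lambda^2/2$. BLTW solve the case of known shortfalls, quadratic costs, and $h=0$.

\subsection{Equilibrium Premium}

We measure the size of the premium over the whole cycle by
\[
\Pi=\Bigl(E\Bigl[\pi^2+h^{-1}\int_0^\tau p(t)^2dt\Bigr]\Bigr)^{1/2},
\]
with the integral term omitted when $h=0$. For $h>0$, this is proportional to the root-mean-square premium over the trading period and the window.

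\begin{prop}\label{p:exist}
An equilibrium exists, and all equilibria have the same premium process $(p,\pi)$. If $\varphi'>\varphi$, then
$\Pi(\varphi)\le\Pi(\varphi')\le(\varphi'/\varphi)\,\Pi(\varphi)$.
\end{prop}

The premium as a whole therefore responds at most one for one to price impact. The remaining results concern the surrender-month premium itself. From now on there are no public shocks, so $\pi$ is a number, and we write
\[
\varepsilon=\frac{\partial\log\pi}{\partial\log\varphi}.
\]
Equilibrium choices depend on $(\varphi,a)$ only through $\varphi/a$. Hence the elasticities of $\pi$ and of $D$ with respect to $a$ both equal $1-\varepsilon$.

\subsection{Dampening}

\begin{prop}\label{p:range}
Suppose shortfalls are known, and fix $\tau>0$ and $h\ge0$. The equilibrium is unique, all operators of a type choose the same positive intensity, and $\pi$ is continuously differentiable in $\varphi$. For any number of types, any shortfalls, and any access costs,
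\begin{equation}\label{eq:range}
\frac{\tau+h}{2\tau+h}<\varepsilon<1 .
\end{equation}
Every value in this interval is attained in some economy with one type.
\end{prop}

At $h=0$, Proposition~\ref{p:range} extends the interval of BLTW to general convex costs. For $h>0$, the upper bound says that crowding among early buyers never reverses the aggregate access response. The lower bound says that crowding limits the response, because buying early is itself costly. Integrating \eqref{eq:range} shows that dividing $\varphi$ by $k>1$ divides the premium by a factor between $k^{(\tau+h)/(2\tau+h)}$ and $k$.

\subsection{Shortfalls That Arrive during the Cycle}

Let $\Gamma_i(u)=E(X_{i\tau}-X_{i,\tau-u})^+$ be the expected terminal purchase of an operator whose last access was $u$ units of time before the deadline.

\begin{prop}\label{p:stoch}
Let $h=0$. If every $\Gamma_i$ is nondecreasing on $(0,\infty)$ and at least one is not constant there, then $1/2<\varepsilon<1$.
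\end{prop}

The condition holds for nonnegative, nondecreasing targets. By Jensen's inequality, it also holds when the initial value and the increments of the target are independent with nonnegative means, as for Brownian motion with nonnegative drift. One might therefore expect Propositions~\ref{p:range} and~\ref{p:stoch} to be cases of a single bound. The next result rules this out.

\begin{prop}\label{p:any}
For every real number $\varepsilon_0$, there is an economy with $h>0$, three types, quadratic costs, and deterministic, nonnegative, nondecreasing targets in which $\varepsilon=\varepsilon_0$.
\end{prop}

In the construction, a fast type responds to higher price impact by buying sooner, and a slower type accounts for most terminal demand. If the slower type's shortfall arrives shortly after that of the fast type, it is crowded out and terminal demand rises. If it arrives later, the slower type finds a less congested market and terminal demand falls. The window $h$ is chosen small and depends on $\varepsilon_0$.

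\subsection{Amplification}

With known shortfalls and quadratic costs, define the dispersion of access costs per allowance as
\[
H=\frac{\max_i\psi_i/d_i}{\min_i\psi_i/d_i}.
\]
The proportional-cost case of BLTW is $H=1$. For $0<t<(\sqrt5-1)/2$, let
\begin{equation}\label{eq:Lambda}
\Lambda(t)=2\log\frac{1+t-t^2}{1-t-t^2}-\log t+\frac14\Bigl(\frac1{t^2}-t^2+\frac{1-t}{1+t}\Bigr),
\qquad H^*=\exp\bigl(\min_t\Lambda(t)\bigr).
\end{equation}
The function $\Lambda$ is strictly convex, and $H^*=98.81$ to two decimal places.

\begin{prop}\label{p:amp}
Suppose shortfalls are known and costs are quadratic.
\begin{enumerate}
\item[(i)] If $h=0$, then $\partial^2\pi/\partial\varphi\,\partial a>0$ in every economy.
\item[(ii)] If $h=0$ and $H\le H^*$, then $\partial\varepsilon/\partial a\ge0$, with strict inequality when $H<H^*$. For every $H>H^*$, there is a two-type economy with $h=0$ and dispersion $H$ in which $\partial\varepsilon/\partial a<0$.
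\item[(iii)] If $h>0$, then in every economy $\partial\varepsilon/\partial a<0$ for some $a>0$.
\end{enumerate}
\end{prop}

By part (i), higher access costs always increase the marginal effect of price impact on the level of the premium in the specification of BLTW. For the elasticity there are two forces. Higher costs make each operator less responsive, but they also shift terminal demand toward the more responsive operators. Part (ii) identifies when the second force can dominate. Part (iii) shows that global amplification in elasticities requires $h=0$, even with proportional costs.

\section{Quantification}

The lower endpoint in \eqref{eq:range} is approached with nearly linear access costs. Quadratic costs give tighter bounds.

\begin{cor}\label{c:quad}
Let $\underline\varepsilon$ be the infimum of $\varepsilon$ over economies with known shortfalls, quadratic costs, and given $\tau$ and $h>0$. Then
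\[
\underline\varepsilon\ge\frac12+\frac1{4+2\log(1+4\tau/h)},
\qquad\text{and}\qquad
\underline\varepsilon=\frac12+\frac{1+o(1)}{2\log(\tau/h)}\quad\text{as }h/\tau\to0 .
\]
If $h=\tau/11$, then $0.68<\underline\varepsilon<0.72$.
\end{cor}

The value $1/2$ is thus approached only logarithmically as the window shrinks. The case $h=\tau/11$ describes eleven trading months and one surrender month. There, halving price impact lowers the premium by between $37\%$ and $50\%$, whatever the distribution of shortfalls and costs. An elasticity bound of $1/2$ guarantees only $29\%$.

To gauge the threshold $H^*$, note that $\lambda_i\tau e^{\lambda_i\tau}$ is proportional to $d_i/\psi_i$ when $h=0$. BLTW report 10th and 90th percentiles of $\lambda_i\tau$ equal to $0.182$ and $1.792$. These correspond to a dispersion of about $49$, half of $H^*$. The comparison omits the tails, so it illustrates the size of the threshold without verifying it for their sample.

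\section{Conclusions}

The model of endogenous access has a unique premium when targets are stochastic and all trades move prices. With known shortfalls, dampening holds under arbitrary heterogeneity, and its range is exactly \eqref{eq:range}. No uniform bound survives when early price impact is combined with shortfalls that arrive during the cycle. Without early price impact, known shortfalls and quadratic costs imply amplification in levels, and they imply amplification in elasticities up to the dispersion $H^*$.

We have not determined the exact value of $\underline\varepsilon$ for a fixed window. We have also kept two features of the BLTW environment: intensities are constant within a cycle, and operators rebalance whenever they gain access.

\section*{References}
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}\setlength{\itemsep}{0pt}}
\small
\item Abel, A., J. Eberly, and S. Panageas (2013). Optimal inattention to the stock market with information costs and transactions costs. \emph{Econometrica} 81, 1455--1481.
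\item Bar-Lev, S., and G. Letac (2012). Increasing hazard rate of mixtures for natural exponential families. \emph{Advances in Applied Probability} 44, 373--390.
\item Baudry, M., A. Faure, and S. Quemin (2020). Emissions trading with transaction costs. CCCEP Working Paper 371.
\item Beckmann, M., C. McGuire, and C. Winsten (1956). \emph{Studies in the Economics of Transportation}. Yale University Press.
\item Borri, N., Y. Liu, A. Tsyvinski, and X. Wu (2026). Trading frictions in dynamic cap-and-trade markets. arXiv:2606.03767.
\item Cardaliaguet, P., and C.-A. Lehalle (2018). Mean field game of controls and an application to trade crowding. \emph{Mathematics and Financial Economics} 12, 335--363.
\item Cecchin, A., M. Fischer, and Y. Jin (2026). Mean field games with Poisson decision opportunities. arXiv:2612.33600.
\item Duffie, D. (2010). Asset price dynamics with slow-moving capital. \emph{Journal of Finance} 65, 1237--1267.
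\item Grossman, S., and M. Miller (1988). Liquidity and market structure. \emph{Journal of Finance} 43, 617--633.
\item Gurland, J., and J. Sethuraman (1995). How pooling failure data may reverse increasing failure rates. \emph{Journal of the American Statistical Association} 90, 1416--1423.
\item Holland, S., and M. Moore (2012). Market design in cap and trade programs: Permit validity and compliance timing. NBER Working Paper 18098.
\item Karlin, S. (1968). \emph{Total Positivity}. Stanford University Press.
\item Lasry, J.-M., and P.-L. Lions (2007). Mean field games. \emph{Japanese Journal of Mathematics} 2, 229--260.
\item Montgomery, W. D. (1972). Markets in licenses and efficient pollution control programs. \emph{Journal of Economic Theory} 5, 395--418.
\item Mutn\'y, M., M. Derezi\'nski, and A. Krause (2020). Convergence analysis of block coordinate algorithms with determinantal sampling. \emph{AISTATS}. arXiv:1910.11561.
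\end{list}

\appendix
\numberwithin{equation}{section}
\section{Derivations and Proofs}

\subsection{Existence and Uniqueness}

Work in the Hilbert space $L^2([0,\tau]\times\Omega)\times L^2(\Omega)$. Set $y_i(\lambda)=(\sqrt h\,m_i(\cdot,\lambda),R_i(\lambda))$ and $Y(\nu)=\sum_i\int y_i\,d\nu_i$. Then $T_i(\lambda)=\varphi\langle Y,y_i(\lambda)\rangle$ and $\Pi=\varphi\|Y\|$. The moment condition gives $\|y_i(\lambda)\|=O(1+\lambda)$. It also makes $y_i$ continuous, because the law of $\min\{U/\lambda,\tau+1\}$ is continuous in $\lambda\ge0$ in total variation.

Consider the potential
\[
\Phi(\nu)=\frac\varphi2\|Y(\nu)\|^2+c(\nu),\qquad c(\nu)=a\sum_i\int C_i\,d\nu_i .
\]
Since $C_i$ is superlinear, a minimizing sequence is tight and $\lambda$ is uniformly integrable along it. Along a weakly convergent subsequence with limit $\nu$, the aggregates therefore converge weakly to $Y(\nu)$. Both terms of $\Phi$ are lower semicontinuous, so $\nu$ is a minimizer. Moving $\nu_i$ toward the point mass at any $\lambda$ and differentiating gives
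\[
T_i(\lambda)+aC_i(\lambda)\ge\int(T_i+aC_i)\,d\nu_i .
\]
Thus $\nu$ is an equilibrium.

Now let $\nu$ and $\nu'$ be equilibria at $\varphi$ and $\varphi'$, with aggregates $Y,Y'$. Their costs $c,c'$ are finite, because sets of best responses are bounded. Optimality gives
\[
\varphi\langle Y,Y-Y'\rangle\le c'-c,\qquad \varphi'\langle Y',Y'-Y\rangle\le c-c' .
\]
Adding yields $\langle\varphi Y-\varphi'Y',Y-Y'\rangle\le0$. If $\varphi=\varphi'$, then $Y=Y'$, so the premium is unique. In general, the Cauchy--Schwarz inequality gives
\[
\bigl(\varphi\|Y\|-\varphi'\|Y'\|\bigr)\bigl(\|Y\|-\|Y'\|\bigr)\le0 .
\]
Let $\varphi'>\varphi$. If $\|Y'\|>\|Y\|$, both factors would be negative. If $\varphi'\|Y'\|<\varphi\|Y\|$, both would be positive. This proves Proposition~\ref{p:exist}. \qed

\subsection{Dampening without Early Price Impact}

If $\Gamma_i$ is nondecreasing, then $R_i(\lambda)=E\,\Gamma_i(U/\lambda)=\int_{[0,\tau]}e^{-\lambda u}\,d\Gamma_i(u)$, where the Stieltjes measure has mass $\Gamma_i(0+)$ at zero. Hence $R_i$ is convex and nonincreasing, and $(R_i')^2\le R_iR_i''$ by Cauchy--Schwarz. At least one $R_i$ is positive everywhere, so $\pi>0$.

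A type with constant $\Gamma_i$ chooses $\lambda=0$. Every other type chooses the unique positive solution of $-\pi R_i'=aC_i'$, which is continuously differentiable in $\pi$. Summing over these types, the price elasticity of terminal demand is
\[
\omega=-\frac{\pi}{D}\frac{dD}{d\pi}=\frac1D\sum_i\frac{\pi(R_i')^2}{\pi R_i''+aC_i''}\in(0,1).
\]
Differentiating $\pi=\varphi D(\pi)$ gives $\varepsilon=1/(1+\omega)$. This proves Proposition~\ref{p:stoch}. It also proves Proposition~\ref{p:range} for $h=0$, apart from attainment, which is shown in Section~\ref{s:sharp}. \qed

\subsection{A Kernel Inequality}

Crowding between operators with intensities $\lambda$ and $\mu$ will be governed by
\begin{equation}\label{eq:N}
N(\lambda,\mu)=\lambda\mu\int_0^1(1-r)^2e^{(\lambda+\mu)r}\,dr .
\end{equation}
The kernel is nondecreasing in each argument on $[0,\infty)$. It is the Gram kernel of the functions $\lambda(1-r)e^{\lambda r}$. Its matrices are therefore positive semidefinite, and they are positive definite at distinct positive points.

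\begin{lem}\label{l:kernel}
Let $\lambda_1,\dots,\lambda_n,\mu\in(0,\bar\lambda]$, let $N=(N(\lambda_i,\lambda_j))_{ij}$, and let $\Delta$ be diagonal with positive diagonal entries. If $w$ is a positive multiple of $(\Delta+N)^{-1}\one$, then
\[
\sum_jw_jN(\lambda_j,\mu)\le N(\bar\lambda,\mu)\sum_jw_j .
\]
\end{lem}

The inequality would be immediate if $w\ge0$, but $w$ can have negative entries.

\begin{proof}
By continuity, we may assume that the $\lambda_j$ are distinct. For any square matrix $A$ with principal submatrices $A_S$, we have $\det(\Delta+A)=\sum_S\det A_S\prod_{i\notin S}\Delta_i$. Differentiating in the entries of $A$ at $A=N$ gives
\[
\det(\Delta+N)\,(\Delta+N)^{-1}=\sum_{S\ne\emptyset}\Bigl(\det N_S\prod_{i\notin S}\Delta_i\Bigr)N_S^{-1},
\]
where $N_S^{-1}$ is padded with zeros. Up to a diagonal rescaling, this is Theorem~1 of Mutn\'y, Derezi\'nski, and Krause (2020). The weights are positive and the claim is linear in $w$. It is thus enough to treat $v=N_S^{-1}\one$.

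Let $l_1<\dots<l_k$ be the points indexed by $S$, and set
\[
F(\lambda)=\sum_jv_jN(l_j,\lambda),\qquad V=\sum_jv_j=v^\top N_Sv>0 .
\]
Then $F(l_j)=1$ for all $j$, and we must show that $F(\mu)\le N(\bar\lambda,\mu)V$.

\emph{Case $\mu\ge l_1$.} Cauchy--Schwarz gives $F(\lambda)^2\le N(\lambda,\lambda)V$ for every $\lambda$. Hence
\[
F(\mu)=F(\mu)F(l_1)\le\sqrt{N(\mu,\mu)N(l_1,l_1)}\;V\le N(\bar\lambda,\mu)V .
\]

\emph{Case $\mu<l_1$.} We show that $F(\mu)\le N(l_1,\mu)V$. This is an equality for $k=1$, so let $k\ge2$. Recall that a nontrivial combination of $k$ distinct real exponentials has at most $k-1$ real zeros, counted with multiplicity. Put $\rho(r)=\sum_jv_jl_je^{l_jr}$, so that
\[
F(\lambda)=\lambda\int_0^1(1-r)^2\rho(r)e^{\lambda r}dr,\qquad V=\int_{-\infty}^0\rho(r)\,dr .
\]
Let $\sigma(r)=-1$ for $r<0$ and $\sigma(r)=(1-r)^2\rho(r)$ for $0\le r\le1$. Define $\Psi(x)=\int_x^1\sigma(r)e^{\mu r}dr$ on $(-\infty,1]$. This function is bounded, continuous, and piecewise strictly monotone. Since $l_j>\mu$, Fubini's theorem gives
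\[
\int_{-\infty}^1\Psi(x)e^{(l_j-\mu)x}dx=\frac1{l_j-\mu}\int_{-\infty}^1\sigma(r)e^{l_jr}dr=\frac{F(l_j)-1}{l_j(l_j-\mu)}=0
\]
for every $j$. It follows that $\Psi$ changes sign at least $k$ times in $(-\infty,1)$. Indeed, if it changed sign at only $k'<k$ points, some combination of $k'+1$ of these exponentials would change sign at exactly those points and could not be orthogonal to $\Psi$.

Thus $\Psi$ has zeros $x_1<\dots<x_k<x_{k+1}=1$, and $\sigma$ changes sign between any two consecutive ones. But $\sigma$ can change sign only at $0$ and at the at most $k-1$ zeros of $\rho$. All these changes must therefore occur. Consequently, the real zeros of $\rho$ are $z_1<\dots<z_{k-1}$ in $(0,1)$, we have $\rho>0$ on $(-\infty,z_1)$, and $0<x_2<z_1$.

The derivative of $\rho(r)e^{-l_1r}$ has at most $k-2$ zeros, and Rolle's theorem places all of them between the $z_j$. So $\rho(r)e^{-l_1r}$ is monotone on $(-\infty,z_1]$. It is positive to the left of $z_1$ and vanishes there, so it is decreasing. On the negative half-line this gives $V\ge\rho(0)/l_1$. On $[0,x_2]$, together with $\Psi(x_2)=0$, it gives
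\[
F(\mu)=\mu\int_0^{x_2}(1-r)^2\rho(r)e^{\mu r}dr
\le\mu\rho(0)\int_0^1(1-r)^2e^{(l_1+\mu)r}dr
=\frac{\rho(0)}{l_1}N(l_1,\mu).
\]
The two inequalities prove the claim.
\end{proof}

\subsection{Dampening with Price Impact at All Dates}\label{s:main}

We now prove Proposition~\ref{p:range} for $h>0$. Measure time in units of $\tau$, so that $\tau=1$ and $h$ stands for $h/\tau$. Inner products are in $L^2[0,1]$. Write $D_0=\sum_id_i$, $P=D/h$, and $\alpha=a/(\varphi h)$.

\subsubsection*{Access Choices}

After division by $\varphi h$, a type-$i$ operator minimizes
\begin{equation}\label{eq:obj}
d_i\Bigl[\int_0^1M(t)\lambda e^{-\lambda t}dt+Pe^{-\lambda}\Bigr]+\alpha C_i(\lambda).
\end{equation}
Let $f_\lambda(t)=(1-\lambda t)e^{\lambda(1-t)}$, the derivative of $te^{\lambda(1-t)}$. Direct calculation gives
\begin{equation}\label{eq:f}
\int_0^1f_\lambda\,dt=1,\qquad
\partial_\lambda(\lambda e^{-\lambda t})=e^{-\lambda}f_\lambda(t),\qquad
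\langle f_\lambda,f_\mu\rangle=1+N(\lambda,\mu).
\end{equation}
The last identity uses $f_\lambda f_\mu=f_{\lambda+\mu}+\lambda\mu t^2e^{(\lambda+\mu)(1-t)}$. By the second identity,
\[
M=\int_0^\infty\beta(\mu)f_\mu\,d\mu,\qquad \beta(\mu)=e^{-\mu}\sum_id_i\,\nu_i\bigl((\mu,\infty)\bigr),\qquad \int_0^\infty\beta=D_0-D .
\]
Therefore
\begin{equation}\label{eq:K}
K(\lambda)\equiv\langle M,f_\lambda\rangle=\int_0^\infty\beta(\mu)\bigl(1+N(\lambda,\mu)\bigr)d\mu
\end{equation}
is nondecreasing, with $K(0)=D_0-D$.

The derivative of \eqref{eq:obj} has the sign of $K(\lambda)-P+\alpha C_i'(\lambda)e^\lambda/d_i$, which is strictly increasing. Each type thus has a unique best response $\lambda_i$. Since prices are unique, so is the equilibrium. If one type chose zero, then $K(0)\ge P$ and all types would choose zero. That would give $K(0)=0<P$, a contradiction. The equilibrium is therefore characterized by
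\begin{equation}\label{eq:foc}
G_i\equiv P-K(\lambda_i)=\alpha C_i'(\lambda_i)e^{\lambda_i}/d_i>0,\qquad i=1,\dots,n.
\end{equation}
The function $\beta$ vanishes above $\bar\lambda=\max_i\lambda_i$, and $K(\bar\lambda)<P$.

\subsubsection*{Equilibrium Response}

Let a dot denote $\partial/\partial\log\varphi$, and set $x_i=d_ie^{-\lambda_i}\dot\lambda_i$. Then $\dot D=-\sum_ix_i$ and $\dot M=\sum_ix_if_{\lambda_i}$. Differentiating \eqref{eq:foc} gives
\begin{equation}\label{eq:lin}
\Bigl(\Delta+N+\bigl(1+\tfrac1h\bigr)\one\one^\top\Bigr)x=G,\qquad
\Delta_i=\frac{e^{\lambda_i}}{d_i}\Bigl[G_i\Bigl(1+\frac{C_i''}{C_i'}\Bigr)+K'(\lambda_i)\Bigr]>0,
\end{equation}
where $\Delta$ is diagonal. The matrix is positive definite, so the implicit function theorem justifies the differentiation. Define
\[
w=(\Delta+N+\one\one^\top)^{-1}\one,\qquad b=\one^\top w>0,\qquad g=w^\top G/P .
\]
Multiplying \eqref{eq:lin} by $w^\top$ gives $(1+b/h)\one^\top x=Pg$. Since $1-\varepsilon=\one^\top x/D$ and $D=hP$,
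\begin{equation}\label{eq:theta}
1-\varepsilon=\frac g{h+b}.
\end{equation}

\subsubsection*{Upper Bound}

We have $(\Delta+N)w=(1-b)\one$. Multiplying by $w^\top$ shows that $b(1-b)>0$, so $b<1$ and Lemma~\ref{l:kernel} applies to $w$. Integrating its conclusion against $\beta$ and using \eqref{eq:K} gives $\sum_jw_jK(\lambda_j)\le bK(\bar\lambda)$. Hence
\[
Pg=bP-\sum_jw_jK(\lambda_j)\ge b\bigl(P-K(\bar\lambda)\bigr)>0,
\]
and $\varepsilon<1$.

\subsubsection*{Lower Bound}

Let $q=\sum_jw_jf_{\lambda_j}$, $u=M/P$, and $s=\int_0^1u=K(0)/P\in(0,1)$. By \eqref{eq:f} and the definitions of $w$ and $g$,
\begin{equation}\label{eq:q}
b=w^\top\Delta w+\|q\|^2,\qquad\int_0^1q=b,\qquad\langle q,u\rangle=b-g .
\end{equation}
We bound the two terms of $b$ from below. Let $\varrho_i=d_ie^{-\lambda_i}/D$ and
\[
\omega=\sum_i\varrho_i\,\frac{C_i'(\lambda_i)}{C_i'(\lambda_i)+C_i''(\lambda_i)}\in(0,1).
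\]
Since $K'\ge0$ and $G_i\le P(1-s)$, we have $\sum_iG_i^2/\Delta_i\le hP^2(1-s)\omega$. Cauchy--Schwarz then gives
\begin{equation}\label{eq:first}
w^\top\Delta w\ge\frac{g^2}{h\omega(1-s)}.
\end{equation}
Next, $\|M\|^2=\int\beta(\mu)K(\mu)\,d\mu\le P(D_0-D)$. Thus $\|u\|^2\le s$ and $\|u-s\|^2\le s(1-s)$. By \eqref{eq:q}, $\langle q-b,u-s\rangle=b(1-s)-g$, so
\begin{equation}\label{eq:second}
\|q\|^2=b^2+\|q-b\|^2\ge b^2+\frac{(b(1-s)-g)^2}{s(1-s)}=\frac{g^2}{1-s}+\frac{(b-g)^2}s .
\end{equation}
Put $c=\sqrt{1+1/h}$. Adding \eqref{eq:first} and \eqref{eq:second}, and using $\omega<1$ and $g>0$,
\[
b>\frac{(cg)^2}{1-s}+\frac{(b-g)^2}s\ge\bigl(cg+|b-g|\bigr)^2 .
\]
With $y=\sqrt b$, this implies $(c+1)g<y+y^2$ and $(c-1)g<y-y^2$. By \eqref{eq:theta},
\[
1-\varepsilon<\min\Bigl\{\frac{y+y^2}{(c+1)(h+y^2)},\ \frac{y-y^2}{(c-1)(h+y^2)}\Bigr\}.
\]
The derivative of the first fraction has the sign of $h+2hy-y^2$. This is positive for $y\le1/c$, because $1/c^2<h$. The derivative of the second has the sign of $h-2hy-y^2$. This is decreasing in $y$ and equals $hy(y-2)<0$ at $y=1/c$. The minimum is therefore at most the common value of the two fractions at $y=1/c$, which is $1/(hc^2+1)=1/(2+h)$. This proves \eqref{eq:range}.

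\subsection{Sharpness and Quadratic Costs}\label{s:sharp}

Keep $\tau=1$. An integration gives
\begin{equation}\label{eq:own}
\langle\lambda e^{-\lambda t},f_\lambda\rangle=\tfrac14e^{-\lambda}\bigl(e^{2\lambda}+2\lambda-1\bigr).
\end{equation}
With one type and $d=1$, the equilibrium condition for any $h\ge0$ is therefore
\[
\frac a\varphi\,C'(\lambda)=e^{-2\lambda}\Bigl[1-\frac h4\bigl(e^{2\lambda}+2\lambda-1\bigr)\Bigr].
\]
Every $\lambda>0$ with a positive right-hand side is the equilibrium for some $a$. Since $1-\varepsilon=\dot\lambda$, logarithmic differentiation gives
\begin{equation}\label{eq:hom}
\frac1{1-\varepsilon}=\frac{C''(\lambda)}{C'(\lambda)}+\frac{2+h(1-\lambda)}{1-\frac h4(e^{2\lambda}+2\lambda-1)} .
\end{equation}
The last term tends to $2+h$ as $\lambda\to0$. For $C(\lambda)=\lambda^\gamma$, the first term is $(\gamma-1)/\lambda$, which takes every positive value as $\gamma$ ranges over $(1,\infty)$. Hence $1/(1-\varepsilon)$ takes every value above $2+h$. This completes the proof of Proposition~\ref{p:range}. \qed

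\medskip
For Corollary~\ref{c:quad}, return to the notation of Section~\ref{s:main} and let $L=\log(D_0/D)$. Then $s=h(e^L-1)$ and $\sum_i\varrho_ie^{\lambda_i}=e^L$. With quadratic costs, $\omega=\sum_i\varrho_i\lambda_i/(1+\lambda_i)$. Jensen's inequality gives first $\sum_i\varrho_i\lambda_i\le L$ and then $\omega\le L/(1+L)$.

From \eqref{eq:q}, \eqref{eq:first}, and $\|q\|^2\ge b^2$, we obtain $g^2\le h\omega(1-s)b(1-b)$. Also,
$h+b=h(1-b)+(1+h)b\ge2\sqrt{h(1+h)b(1-b)}$. By \eqref{eq:theta},
\begin{equation}\label{eq:quad}
4(1-\varepsilon)^2\le\frac L{1+L}\Bigl(1-\frac{he^L}{1+h}\Bigr).
\end{equation}
In particular, $\varepsilon\ge\frac12+\frac1{4(1+L)}$.

To bound $L$, note that $\bar\lambda\ge L$, that $0\le\beta(\mu)\le D_0e^{-\mu}$, and that $\int\beta=\int_0^LD_0e^{-\mu}d\mu$. As $N$ is nondecreasing,
\[
\frac{D_0e^{-L}}h=P>K(L)\ge\int_0^LD_0e^{-\mu}\bigl(1+N(L,\mu)\bigr)d\mu=D_0\langle Le^{-Lt},f_L\rangle .
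\]
By \eqref{eq:own}, $e^{2L}<1+4/h$, which gives the first claim. For the matching upper bound, choose $\lambda$ in \eqref{eq:hom} with $he^{2\lambda}=1/\log^2(1/h)$. Then $\lambda\sim\frac12\log(1/h)$ and $1/(1-\varepsilon)=2+(1+o(1))/\lambda$, as required.

Finally, let $h=1/11$. We have
\[
\frac{e^L}{12}+\frac{0.4}L\ge\frac{eL}{12}+\frac{0.4}L\ge2\sqrt{e/30}>0.6 .
\]
So the right-hand side of \eqref{eq:quad} is below $0.4$, and $\varepsilon>1-\sqrt{0.1}>0.683$. Taking $\lambda=1$ in \eqref{eq:hom} gives $\varepsilon<0.713$. \qed

\subsection{An Arbitrary Elasticity}

To prove Proposition~\ref{p:any}, we specify intensities that generate an increasing premium path and then choose costs that make them optimal. Set $\tau=a=1$ and take $\varphi=1$ as the reference point.

\subsubsection*{Construction}

Fix $\ell>1$, $z\in[1/6,1]$, and $\delta,\kappa>0$. Put $s=z/\ell$ and
\[
j(t)=\delta t+2\ell\bigl(1-e^{-2\ell t}\bigr)+\ell\bigl(1-e^{-\ell(t-s)^+}\bigr).
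\]
The targets on $[0,1]$ and the intended intensities are
\[
X_{1t}=1,\quad X_{2t}=1_{\{t\ge s\}},\quad X_{3t}=\int_0^tj(u)\,du+\frac{j(t)}\kappa,\qquad
(\lambda_1,\lambda_2,\lambda_3)=(2\ell,\ell,\kappa).
\]
By \eqref{eq:flows}, $m_3$ solves $\partial_tm_3=\lambda(\partial_tX_3-m_3)$ with $m_3(0,\lambda)=0$, and $R_3(\lambda)=m_3(1,\lambda)/\lambda$. At $\lambda=\kappa$ the solution is $m_3=j$. Hence
\[
M(t)=2\ell+\ell\,1_{\{t\ge s\}}+\delta t,\qquad D=e^{-2\ell}+e^{z-\ell}+j(1)/\kappa .
\]
Choose $h=D/(3\ell+2\delta)$, and redefine $p(1)=\pi$. The premium path then rises at rate $h\delta$, with upward jumps of $h\ell$ at $s$ and $h\delta$ at $1$.

A unit of shortfall that arrives at $u$ is bought at a date distributed as $\min\{u+U/\lambda,1\}$. Therefore
\begin{equation}\label{eq:T}
T_i(\lambda)=\int_{[0,1]}\Bigl[p(u)+\int_{(u,1]}e^{-\lambda(v-u)}dp(v)\Bigr]dX_{iu}.
\end{equation}
This function is convex with a negative derivative. Setting $\psi_i=-T_i'(\lambda_i)/\lambda_i>0$ makes the intended intensities an equilibrium.

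Let primes on $m_i$, $R_i$, and $T_i$ denote derivatives in $\lambda$. For general $\varphi$, the first-order conditions are $\psi_i\lambda_i+\varphi[h\langle M,m_i'\rangle+DR_i']=0$. Differentiating at $\varphi=1$, with $B_i=\psi_i+T_i''>0$, gives
\begin{equation}\label{eq:three}
B_i\dot\lambda_i+\sum_k\bigl[h\langle m_i',m_k'\rangle+R_i'R_k'\bigr]\dot\lambda_k=-T_i',
\qquad\varepsilon=1+\frac1D\sum_iR_i'\dot\lambda_i .
\end{equation}
The matrix is positive definite, so the first-order conditions have a smooth solution near $\varphi=1$. The slope of $M$ on each side of $s$ varies continuously with the intensities in the supremum norm, and the two jumps in the premium also vary continuously. The path thus remains increasing. By \eqref{eq:T} the solution remains an equilibrium, and by Proposition~\ref{p:exist} it gives the unique premium. The elasticity in \eqref{eq:three} is continuous in $z$.

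\subsubsection*{Limits}

First let $\kappa\to\infty$. The function $m_3'$ solves $\partial_tm_3'=\partial_tj/\kappa-\kappa m_3'$ with initial value zero. Hence $m_3'=O(\kappa^{-2})$ uniformly, $R_3'=-j(1)\kappa^{-2}+O(\kappa^{-3})$, and $T_3'=O(\kappa^{-2})$. The terminal jump in \eqref{eq:T} gives $-T_3'\ge h\delta|R_3'|$, so $B_3\ge\psi_3$ is at least a positive constant times $\kappa^{-3}$. Divide the third equation by $\sqrt{B_3}$ and use $\sqrt{B_3}\,\dot\lambda_3$ as the third unknown. Its diagonal coefficient tends to one. Its off-diagonal coefficients, its right-hand side, and its weight in $\varepsilon$ are $O(\kappa^{-1/2})$. Type~3 therefore drops out of \eqref{eq:three}.

Next let $\delta\to0$. By \eqref{eq:T},
\[
-T_1'\to hze^{-2z},\qquad B_1\to hze^{-2z}(z+\tfrac12)/\ell,\qquad T_2'\to0,\qquad B_2\to0,
\]
where now $h=D/(3\ell)$ and $D=e^{-2\ell}+e^{z-\ell}$. The limiting matrix is nonsingular, because $m_1'$ and $m_2'$ are linearly independent.

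Last, divide the two equations by $h$, write $\dot\lambda_i=\ell y_i$, and let $\ell\to\infty$. The terminal terms vanish, since $\ell|R_i'R_k'|/h\le3\ell^2D$. Rescaling time by $\ell$ gives $\ell\|m_1'\|^2\to1/8$, $\ell\|m_2'\|^2\to1/4$, and
\[
\ell\langle m_1',m_2'\rangle\to\gamma\equiv\int_0^\infty(1-2z-2v)(1-v)e^{-2z-3v}dv=\tfrac4{27}(1-3z)e^{-2z}.
\]
The limiting system is
\[
\bigl[ze^{-2z}(z+\tfrac12)+\tfrac18\bigr]y_1+\gamma y_2=ze^{-2z},\qquad\gamma y_1+\tfrac14y_2=0 .
\]
Its matrix is positive definite, so $y_1>0$. Since $R_1'/D\to0$ and $R_2'/D\to-1$, we obtain $\varepsilon/\ell\to-y_2=4\gamma y_1$. This limit is positive at $z=1/6$ and negative at $z=1$.

Given $\varepsilon_0$, choose $\ell$, then $\delta$, and then $\kappa$ so that $\varepsilon>\varepsilon_0$ at $z=1/6$ and $\varepsilon<\varepsilon_0$ at $z=1$. By continuity, $\varepsilon=\varepsilon_0$ at some intermediate $z$. \qed

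\subsection{Amplification}

Let $h=0$. As in BLTW, $W_i=\lambda_i\tau$ solves $W_ie^{W_i}=xd_i\tau^2/\psi_i$, where $x=\pi/a$. Put $u_i=W_i/(1+W_i)$, and let $E_\varrho$ denote the average with weights $\varrho_i=d_ie^{-W_i}/D$. Then $\varepsilon=1/(1+\omega)$ with $\omega=E_\varrho u$.

Let primes on these quantities denote $d/d\log x$. We have $W_i'=u_i$, $u_i'=u_i(1-u_i)^2$, and $\varrho_i'=\varrho_i(\omega-u_i)$. In equilibrium, $\partial\log x/\partial\log a=-\varepsilon$. Hence
\begin{equation}\label{eq:omega}
\omega'=E_\varrho\bigl[u(1-u)^2\bigr]-\operatorname{Var}_\varrho(u),\qquad
\frac{\partial\varepsilon}{\partial\log a}=\varepsilon^3\omega' .
\end{equation}

\subsubsection*{Levels}

Since $\partial\pi/\partial\varphi=\varepsilon D$,
\[
\frac{\partial}{\partial\log a}\log\frac{\partial\pi}{\partial\varphi}=\varepsilon^2\omega'+1-\varepsilon=\varepsilon^2\bigl[\omega'+\omega(1+\omega)\bigr].
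\]
This is positive, because $\operatorname{Var}_\varrho(u)\le E_\varrho u^2<\omega$. This proves part (i) of Proposition~\ref{p:amp}.

\subsubsection*{The Threshold}

If $H=1$, the variance in \eqref{eq:omega} is zero and $\omega'>0$. Otherwise let $\xi^2<\eta^2$ be the smallest and largest $u_i$, with $0<\xi<\eta<1$. Write $\omega'=E_\varrho[u-3u^2+u^3]+\omega^2$. The cubic is concave on $[0,1]$. Moving all weight to $\xi^2$ and $\eta^2$ while preserving the mean therefore does not raise $\omega'$. Let $r$ be the resulting weight on $\eta^2$, and set $A=\xi(1-\xi^2)$ and $B=\eta(1-\eta^2)$. Then
\begin{align}
\omega'&\ge(1-r)A^2+rB^2-r(1-r)(\eta^2-\xi^2)^2\notag\\
&=\bigl((1-r)A-rB\bigr)^2+r(1-r)\bigl[(A+B)^2-(\eta^2-\xi^2)^2\bigr],\label{eq:two}
\end{align}
with equality when there are two types. The last bracket has the sign of $1-Q$, because
\[
A+B-(\eta^2-\xi^2)=(\xi+\eta)(1-Q),\qquad Q=(\eta-\xi)^2+(\eta-\xi)+\xi\eta .
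\]
The dispersion is also a function of $(\xi,\eta)$:
\[
\log H=\log\frac{W_+}{W_-}+W_+-W_-,\qquad W_-=\frac{\xi^2}{1-\xi^2},\quad W_+=\frac{\eta^2}{1-\eta^2}.
\]
For fixed $\xi$, both $Q$ and $H$ are strictly increasing in $\eta$.

Each $\xi\in(0,1)$ can be written uniquely as $(1-t-t^2)/S$, where $S=1+t+t^2$ and $0<t<(\sqrt5-1)/2$. Substitution shows that $Q=1$ at $\eta=(1+t-t^2)/S$. At that point,
\[
W_-=\frac{(1-t-t^2)^2}{4t(1+t)},\qquad W_+=\frac{(1+t-t^2)^2}{4t^2(1+t)},\qquad W_+-W_-=\frac{(1-t)S^2}{4t^2(1+t)},
\]
and the last expression equals the final term of $\Lambda(t)$ in \eqref{eq:Lambda}. So $\log H=\Lambda(t)$ there. By monotonicity in $\eta$, $1-Q$ always has the sign of $\Lambda(t)-\log H$. Inequality \eqref{eq:two} now gives $\omega'\ge0$ when $H\le H^*$, and $\omega'>0$ when $H<H^*$.

Conversely, let $H>H^*$. Take $t$ to minimize $\Lambda$, and choose $\eta$ so that the dispersion is $H$. Then $Q>1$, and $r=A/(A+B)$ makes \eqref{eq:two} negative. These values describe an equilibrium with $x=D=1$ if we set $a=\varphi=1$, $(W_1,W_2)=(W_-,W_+)$, $d_1=(1-r)e^{W_1}$, $d_2=re^{W_2}$, and $\psi_i=d_i\tau^2/(W_ie^{W_i})$. This proves part (ii), once we check that the minimum exists.

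The first term of $\Lambda$ is $4\operatorname{artanh}\bigl(t/(1-t^2)\bigr)$, an increasing convex function of a convex function. The other two terms have positive second derivatives. So $\Lambda$ is strictly convex, and it diverges at both ends of its domain. Evaluation gives
\[
4.59320<\Lambda(0.422)<4.59322,\qquad -0.009<\Lambda'(0.422)<0<\Lambda'(0.423).
\]
By convexity, $4.59319<\min\Lambda<4.59322$, and so $98.808<H^*<98.813$.

\subsubsection*{Early Price Impact}

Let $h>0$ and $\tau=1$. The inequality $s<1$ in Section~\ref{s:main} gives $hD_0/(1+h)<D<D_0$ for every $a$. Since $\partial\log D/\partial\log a=1-\varepsilon$,
\[
\int_0^1\bigl(1-\varepsilon(a)\bigr)\frac{da}a\le\log\Bigl(1+\frac1h\Bigr).
\]
If $\varepsilon$ were nondecreasing in $a$, then $1-\varepsilon(a)\ge1-\varepsilon(1)>0$ for all $a\le1$ by Proposition~\ref{p:range}, and the integral would diverge. With quadratic costs, $\varepsilon$ is smooth in $a$, so its derivative is negative somewhere. This proves part (iii). \qed

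\end{document}
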